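\documentclass[aps,prl,nofootinbib,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{\bf Concavity of holographic entanglement entropy and an exact
entanglement Smarr relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that the holographic entanglement entropy of a subsystem of
any size and shape is a strictly concave function of its energy and charge. The
proof covers nonconformal black branes, hyperscaling violating black branes, and
AdS black branes with any charge below extremality, in boundary dimensions
$d\geq3$. Every subsystem therefore has a stable thermodynamics, with a
differential first law and an exact Smarr relation. Its temperature is an
integral over the minimal surface and contains no adjustable constant. It reduces
to the entanglement temperature in the UV and to the Hawking temperature in the
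IR. For neutral branes, the generalized entanglement temperature of earlier work
is recovered as an average over scales. The entanglement entropy is also shown to
lie below its linear response value for every region.
\end{abstract}
\maketitle

\noindent Equilibrium thermodynamics rests on two properties of the entropy. Its
derivatives define the temperature and the chemical potential, and it is concave
in the energy and the charge, which makes equilibrium stable. For the holographic
entanglement entropy (HEE) \cite{rt}, a version of the first property was found in
\cite{jb}. The excess entropy $S_A$ and the energy $E$ of a small subsystem $A$
obey $E=T_{ent}S_A$, where $T_{ent}$ is fixed by the shape and the size $l$ of $A$
(see also \cite{aan,bchm}). Kim and Park \cite{kp} used the ratio $E/S_A$ to
extend this temperature to all $l$. Saha, Gangopadhyay and Saha \cite{sgs1,sgs2}
gave the extension the form of a Smarr relation, $E=\lambda T_gS_A$, for strips in
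AdS-Schwarzschild, nonconformal, hyperscaling violating and weakly charged
backgrounds. That relation is the definition of $T_g$, and the constant $\lambda$
is tuned so that $T_g$ tends to the Hawking temperature $T_H$ at large $l$. A
differential first law was left open in \cite{sgs2}.
Less is known about the second property. For a ball in a conformal theory,
positivity of relative entropy gives $S_A\leq E/T_{ent}$ \cite{bchm}, and second
order corrections have been computed for small balls and strips
\cite{bchm,hsz,gm}. For large smooth regions the leading term is the thermal
entropy \cite{lm,aj}, and wide slabs obey thermodynamic response relations
\cite{jrr}. Strong subadditivity gives concavity in the width of a strip, which is
a different variable. Concavity of the von Neumann entropy does not settle the
matter either, since a mixture of two thermal states is not thermal. We know of no
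earlier proof of concavity in the energy at intermediate sizes or for general
shapes.
In this letter we prove that $S_A$ is strictly concave, jointly in energy and
charge, for every region in the three families of backgrounds of \cite{sgs2},
within the parameter ranges stated below. No expansion in the size or the charge
is made. The idea is to slide the unknown minimal surface radially while the state
changes, in such a way that each of its area elements is concave separately. The
first law, the Smarr relation and both limits of the temperature then follow
without any calibration.

The three families can be written as
\begin{eqnarray}\label{metric}
ds^2&=&r^{-2\theta/n}\left[-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}
+r^2d\vec x^{\,2}\right],\nonumber\\
f&=&1-\frac{m}{r^k}+\frac{q^2}{r^{2n}},\quad \nu=n-\theta,\quad k=\nu+z,
\end{eqnarray}
where $n=d-1\geq2$ and the boundary is at $r=\infty$. We always have $\nu\geq1$
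and $z\geq1$, and $q\neq0$ is allowed only for $\theta=0$, $z=1$. The horizon
$r_h$ is nonextremal, and $0<f<1$ outside it. The entropy, energy and charge
densities are
\begin{eqnarray}\label{dens}
s=\frac{r_h^\nu}{4G_N},\quad \epsilon=\frac{\nu m}{16\pi G_N},\quad
\rho=\frac{nq}{8\pi G_N}.
\end{eqnarray}
They obey $d\epsilon=T_Hds+\mu_Hd\rho$, with $T_H=r_h^{z+1}f'(r_h)/4\pi$ and
$\mu_H=q/r_h^{d-2}$.

Let $A$ be a bounded region of volume $V$ with smooth boundary. It need not be
convex or connected. Strips are included by making the transverse directions
periodic, with a period proportional to $l$. The energy $E=\epsilon V$ and the
charge $Q=\rho V$ are linear in $m$ and $q$. With a cutoff at $r=\Lambda$, let
$\mathcal A_\Lambda$ be the least area of a surface which, together with $A$,
encloses a bulk region (the wedge of $A$). The renormalized HEE is
\begin{eqnarray}
S_A=\frac{1}{4G_N}\lim_{\Lambda\to\infty}
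\left[\mathcal A_\Lambda(m,q)-\mathcal A_\Lambda(0,0)\right].
\end{eqnarray}
We take as given the standard properties of the Ryu-Takayanagi (RT) prescription
\cite{rt,hubeny,headrick}. This limit exists. The minimizing surfaces converge,
along a sequence of cutoffs, to an RT surface $\gamma_A$ anchored on $\partial A$,
which stays a finite distance outside the horizon. Nested regions have nested
wedges, and disjoint regions have disjoint wedges. We do not assume that
$\gamma_A$ is unique.

We need two elementary estimates. Projecting $\vec x$ onto the convex hull of $A$,
whose volume we call $\hat V$, does not increase areas. A minimizing surface
therefore lies over this hull. Its part below any height $r$ could be replaced by
a horizontal cap, so that part has area at most $\hat Vr^\nu$. Integrating by
parts, we get
\begin{eqnarray}\label{tail}
\int_{r>r_0}\frac{d\mathcal A}{r^k}\leq
k\hat V\int_{r_0}^\infty r^{\nu-k-1}dr=\frac{k\hat V}{z\,r_0^{z}}
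\end{eqnarray}
for every cutoff.

Next, move along a straight line $(m+\tau\dot m,\,q+\tau\dot q)$ in the space of
states. Carry the surface into the new geometry by a monotonic map
$r\to R(r,\tau)$ at fixed $\vec x$, with $R/r-1$ and $\partial_rR-1$ of order
$r^{-k}$. In terms of the Euclidean unit normal $(\vec e,e_r)$ and area element
$d\Sigma$ in $(\vec x,r)$ space,
\begin{eqnarray}
d\mathcal A=\sqrt{r^{2\nu}e_r^2+r^{2\nu-4}f^{-1}\vec e^{\;2}}\;d\Sigma.
\end{eqnarray}
The map preserves $e_rd\Sigma$ and multiplies $\vec e\,d\Sigma$ by $\partial_rR$.
Define
\begin{eqnarray}
W(r,\tau)=r^{k+1}f,\quad b=\frac{k-1}{2},\quad a=\nu+b.
\end{eqnarray}
The area element is then multiplied by
\begin{eqnarray}\label{J}
J&=&\sqrt{wH^2+(1-w)K^2},\nonumber\\
H&=&\frac{R^\nu}{r^\nu},\qquad
K=\frac{\partial_rR^a}{\partial_rr^a}\sqrt{\frac{W(r,0)}{W(R,\tau)}},
\end{eqnarray}
where $w\in[0,1]$ is the squared cosine of the angle between the normal of the
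original surface and the radial direction, in the bulk metric. The image surface
ends at $\Lambda+O(\Lambda^{1-k})$. If it overshoots the cutoff, we flatten it
onto $r=\Lambda$, which lowers its area. If it falls short, we add a vertical wall
of area $O(\Lambda^{-1-z})$. In both cases we have a competitor for the new
minimal surface. Since $J-1=O(r^{-k})$, eq.(\ref{tail}) allows us to remove the
cutoff, and
\begin{eqnarray}\label{trial}
S_A(\tau)-S_A(0)\leq\frac{1}{4G_N}\int_{\gamma_A}(J-1)\,d\mathcal A.
\end{eqnarray}

We want a map for which $\ddot J\leq0$ at every height and for every slope. Here
dots are total $\tau$ derivatives at $\tau=0$. The choice $R=r$ fails, because
$f^{-1/2}$ is convex in $m$. We take instead
\begin{eqnarray}\label{map}
R&=&r\left[1+\tau u+\tfrac12(1-\nu-\kappa)\tau^2u^2\right],\nonumber\\
u(r)&=&-\frac{\partial_\tau W}{r\partial_rW}\bigg|_{\tau=0},\qquad
\kappa=\frac{1}{4\nu}.
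\end{eqnarray}
We shall see that $\partial_rW>0$ for $r\geq r_h$ in each background. This map
keeps $W(R,\tau)$ fixed to first order, $\dot W=0$. Writing $v=-ru'-(k-1)u$, we
find from eq.(\ref{J})
\begin{eqnarray}\label{HK}
\dot H&=&\nu u,\quad \ddot H=-\tfrac14u^2,\quad
\dot K=(\nu-b)u-v,\nonumber\\
\ddot K&=&(b-\kappa)\left[(\nu-3b)u^2-2uv\right]-\frac{\ddot W}{2W},\nonumber\\
\ddot J&=&w\ddot H+(1-w)\ddot K+w(1-w)(\dot H-\dot K)^2.
\end{eqnarray}
Split $\dot H-\dot K=X+Y$, with $Y=u/2$ and $X=(b-\frac12)u+v$. The last term of
$\ddot J$ equals $wY^2+(1-w)X^2-[wY-(1-w)X]^2$. Since $\ddot H+Y^2=0$, we obtain
\begin{eqnarray}\label{key}
\ddot J=-\frac{1-w}{2f}\,\mathcal E-\left[wY-(1-w)X\right]^2,
\end{eqnarray}
where $\mathcal E=-2f(\ddot K+X^2)$, that is,
\begin{eqnarray}\label{E}
\mathcal E&=&\frac{\ddot W}{r^{k+1}}+(k-1)(z-3\kappa)fu^2\nonumber\\
&&-2f\left[v^2-(1-2\kappa)uv\right].
\end{eqnarray}
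The function $\mathcal E(r)$ depends on the background and on $(\dot m,\dot q)$,
but not on the surface.

If $\mathcal E>0$ outside the horizon, for all states and all
$(\dot m,\dot q)\neq0$, then $S_A$ is strictly concave. To see this we first check
continuity. Use eq.(\ref{trial}) with the map defined exactly by
$W(R,\tau)=W(r,0)$, which takes exterior to exterior. Along it,
$\partial_\tau\ln J$ is a weighted mean of $\nu u$ and $(\nu-b)u-v$. Both are
$O(r^{-k})$, uniformly down to the horizon and over compact sets of states. By
eq.(\ref{tail}), $S_A$ is locally Lipschitz. Now use eq.(\ref{trial}) with the map
(\ref{map}), which is monotonic and keeps $\gamma_A$ outside the horizon for small
$\tau$. The Taylor remainder of $J$ is $O(|\tau|^3r^{-k})$. Also $w<1$ on part of
$\gamma_A$, since the surface reaches the boundary. Hence eq.(\ref{key}) gives
\begin{eqnarray}\label{touch}
S_A(\tau)\leq S_A(0)+C_1\tau-C_2\tau^2+O(|\tau|^3),\quad C_2>0.
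\end{eqnarray}
Suppose that $S_A$ lay on or below one of its chords at an interior point. The
continuous difference between $S_A$ and the chord would then have an interior
minimum, which eq.(\ref{touch}) forbids. This last step is the familiar one in
proofs of concavity of isoperimetric profiles \cite{bp}. It remains to prove
$\mathcal E>0$ in each background.

Our first geometry is the Einstein-dilaton black brane used in \cite{sgs2},
\begin{eqnarray}
ds^2&=&\varrho^{2p}\left(-f\,dt^2+d\vec x^{\,2}\right)
+\frac{d\varrho^2}{\varrho^{2p}f},\nonumber\\
f&=&1-\left(\frac{\varrho_h}{\varrho}\right)^{p(d+1)-1},\quad
p=\frac{8}{8+n\eta^2}.
\end{eqnarray}
We take $\eta^2<8/n$. This is the whole range in which the specific heat is
positive, and beyond it not even the horizon entropy is strictly concave. The
substitution $r=\varrho^{2p-1}$ and constant rescalings give eq.(\ref{metric})
with $z=1$ and $\nu=8n/(8-n\eta^2)\geq2$. The case $\eta=0$ is AdS-Schwarzschild.

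For any neutral brane, $W=r^{k+1}-mr$ and $r\partial_rW=r^{k+1}(k+f)>0$. Therefore
\begin{eqnarray}
u&=&\frac{\dot m}{r^k(k+f)},\quad v=(1+\Delta)u,\quad
\Delta=\frac{k(1-f)}{k+f},\nonumber\\
\ddot W&=&r^{k+1}\left[k(z-\kappa)-(\nu+1+\kappa)f\right]u^2.
\end{eqnarray}
Substituting in eq.(\ref{E}), we get
\begin{eqnarray}\label{neutral}
\frac{\mathcal E}{u^2}&=&fc_1+k(1-f)
\left[z-\kappa-\frac{2f(1+2\kappa+\Delta)}{k+f}\right]\nonumber\\
&\geq&fc_1+(1-f)c_0,
\end{eqnarray}
with the constants
\begin{eqnarray}\label{c01}
c_0&=&k(z-\kappa)-2-4\kappa,\nonumber\\
c_1&=&2kz-k-1-(4k+2)\kappa.
\end{eqnarray}
The inequality uses $\Delta\leq1-f$, which implies
$f(1+2\kappa+\Delta)\leq1+2\kappa$. For $z=1$ and $\nu\geq2$,
\begin{eqnarray}\label{z1}
c_0=\nu-\frac54-\frac{5}{4\nu}\geq\frac18,\quad
c_1=\nu-1-\frac{3}{2\nu}\geq\frac14.
\end{eqnarray}
This proves concavity for the nonconformal branes.

The second geometry is the hyperscaling violating brane \cite{hss,dong}, which is
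eq.(\ref{metric}) with $q=0$. We work in the usual physical range. The condition
$\theta\leq d-2$ allows at most a logarithmic violation of the area law, with
hidden Fermi surfaces at equality. The null energy condition requires $z\geq1$ and
$z\geq1+\theta/n$. As $n\geq2$, these conditions imply $\nu\geq1$ and
$z\geq\max(1,2-\nu/2)$. Both constants in eq.(\ref{c01}) increase with $z$ at
fixed $\nu$, so eq.(\ref{z1}) covers $\nu\geq2$. For $1\leq\nu\leq2$ it is enough
to set $z=2-\nu/2$, where
\begin{eqnarray}
c_0=\frac{15}{8}-\frac{\nu^2}{4}-\frac{3}{2\nu},\quad
c_1=\frac{9-\nu-\nu^2}{2}-\frac{5}{2\nu}.
\end{eqnarray}
These are concave functions of $\nu$. They equal $(\frac18,1)$ at $\nu=1$ and
$(\frac18,\frac14)$ at $\nu=2$, so they are positive in between. Thus
$\mathcal E>0$ again.

The third geometry is the AdS-Reissner-Nordstr\"om brane, with $\nu=n$, $k=d$ and
$W=r^{d+1}-mr+q^2r^{2-n}$. The states form the convex set
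$m>m_{ext}(q)\propto|q|^{d/n}$, and we must treat every direction
$(\dot m,\dot q)$ in it. Define
\begin{eqnarray}
h&=&\frac{q}{r^n},\quad j=\frac{n-1}{d}\,h^2,\quad y=1-j,\nonumber\\
N&=&yd+f,\quad \xi=\frac{\dot q}{r^n}-(n-1)hu.
\end{eqnarray}
Since $T_H=r_h\,y(r_h)\,d/4\pi$, we have $0<y\leq1$ for $r\geq r_h$. The partial
derivatives of $W$, divided by $r^{d+1}$, are
\begin{eqnarray}
r\partial_rW&\to&N,\qquad \partial_\tau^2W\to2\dot q^2/r^{2n},\nonumber\\
r^2\partial_r^2W&\to&d(d+1)+(n-1)(n-2)h^2,\nonumber\\
r\partial_r\partial_\tau W&\to&-Nu-2(n-1)h\dot q/r^n.
\end{eqnarray}
In particular $\partial_rW>0$. The chain rule and the $r$ derivative of
$ur\partial_rW+\partial_\tau W=0$ give
\begin{eqnarray}
\ddot W/r^{d+1}&=&\left[2d-nf-(1+\kappa)N\right]u^2+2\xi^2,\nonumber\\
Nv&=&(2d-nf)u-2(n-1)h\xi.
\end{eqnarray}
Completing the square in $v$, eq.(\ref{E}) becomes
\begin{eqnarray}\label{form}
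\mathcal E&=&\alpha u^2+2\xi^2
-\frac{2f}{N^2}\left[\beta u-2(n-1)h\xi\right]^2,\nonumber\\
\alpha&=&2d-(1+\kappa)N-\left(\tfrac14+2\kappa-2\kappa^2\right)f,\nonumber\\
\beta&=&2d-nf-\left(\tfrac12-\kappa\right)N.
\end{eqnarray}
The pair $(u,\xi)$ vanishes only if $\dot m=\dot q=0$. By the Cauchy-Schwarz
inequality, $\mathcal E>0$ provided that $\alpha>0$ and
\begin{eqnarray}\label{Theta}
\Theta\equiv\alpha\left[N^2-4d(n-1)jf\right]-2f\beta^2>0.
\end{eqnarray}

The existence of a horizon enters through the inequality
\begin{eqnarray}\label{D}
D\equiv y^2d-f\,(yd+4nj)\geq0.
\end{eqnarray}
For $q=0$ this just says $f\leq1$. For $q\neq0$, the bound $m>m_{ext}$ gives
\begin{eqnarray}
f<f_{ext}=1-\frac{2n}{n-1}\,j^\sigma+\frac{d}{n-1}\,j,\quad
\sigma=\frac{d}{2n}<1,
\end{eqnarray}
so it is enough to prove eq.(\ref{D}) for $f=f_{ext}$. Then $D$ is a linear
combination of the four powers $j^\sigma$, $j$, $j^{1+\sigma}$ and $j^2$. By
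Rolle's theorem it has at most three positive zeros, counted with multiplicity.
Since $f_{ext}=y^2d/4n+O(y^3)$, all three are at $j=1$. The lowest power
$j^\sigma$ has a positive coefficient, so $D>0$ for $0<j<1$.

Eq.(\ref{D}) confines $(y,f)$ to the triangle $0\leq f\leq y\leq1$. We also have
the identity
\begin{eqnarray}\label{split}
\Theta&=&\alpha Dd+f\left(\alpha\Gamma-2\beta^2\right),\nonumber\\
\Gamma&=&4d+d(d-2)y+f.
\end{eqnarray}
The functions $\alpha$, $\beta$ and $\Gamma$ are affine in $(y,f)$. At the corners
of the triangle they take the values
\begin{widetext}
\begin{eqnarray}
\begin{array}{c|cccc}
(y,f)&\alpha&\beta&\Gamma&\alpha\Gamma-2\beta^2\\ \hline
(0,0)&2d&2d&4d&0\\
(1,0)&d(1-\kappa)&d(\frac32+\kappa)&d(d+2)&
\quad d^2\left[(1-\kappa)(d+2)-2(\frac32+\kappa)^2\right]\\
(1,1)&\quad n-\frac12-4\kappa+2\kappa^2\quad&
\quad(d+1)(\frac12+\kappa)\quad&\quad(d+1)^2\quad&(d+1)^2(n-1-6\kappa)
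\end{array}
\end{eqnarray}
\end{widetext}
Hence $\alpha\geq33/32$ and $\Gamma>0$ throughout. For $d\geq4$ we have
$\kappa\leq1/12$, and the last column is positive in the second and third rows.
The function $\sqrt{\alpha\Gamma}-\sqrt2\,|\beta|$ is concave on the triangle, so
it is positive wherever $y>0$. This gives $\Theta>0$. For $d=3$ we have
$\alpha=6-\frac{27}{8}y-\frac{51}{32}f$, $\beta=6-\frac98y-\frac{19}{8}f$,
$\Gamma=12+3y+f$ and $D=3y^2-8f+5yf$. Eq.(\ref{split}) can then be rearranged as
\begin{eqnarray}
32\,\Theta&=&(96\alpha-87f)D+144fy(1-y)\nonumber\\
&&+f^2(708-168y-412f).
\end{eqnarray}
The first two terms are nonnegative, and the last is at least $128f^2$. Thus
$\mathcal E>0$ for every $d\geq3$, arbitrarily close to extremality.

We have now proved the main result of this letter. \emph{In all three families, and
for every region $A$, the entropy $S_A(E,Q)$ is strictly concave.} For example, if
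two equal volumes of plasma in different states are brought to a common
equilibrium, the mean entanglement entropy of a region of any given size and shape
increases.

We turn to the thermodynamics which this implies. Setting $R=r$ in
eq.(\ref{trial}) gives a smooth function that touches $S_A$ from above. Its slope
is the usual first variation of the area,
$\dot J=-(1-w)\partial_\tau f/2f$. With eq.(\ref{dens}), this leads us to define
\begin{eqnarray}\label{TA}
\frac{1}{T_A}&=&\frac{2\pi}{\nu V}\int_{\gamma_A}\frac{1-w}{r^kf}\,d\mathcal A,
\nonumber\\
\frac{\mu_A}{T_A}&=&\frac{2\pi q}{nV}\int_{\gamma_A}\frac{1-w}{r^{2n}f}\,
d\mathcal A.
\end{eqnarray}
By concavity, the tangent plane of this function lies above $S_A$ everywhere. For
any other state $(E',Q')$, however distant,
\begin{eqnarray}\label{finite}
T_A\,(S_A'-S_A)<(E'-E)-\mu_A\,(Q'-Q).
\end{eqnarray}
It follows that $T_A$, which is positive, increases strictly with $E$ at fixed
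$Q$. Every subsystem therefore has a positive heat capacity. Where two RT surfaces
exchange dominance, eq.(\ref{finite}) holds for both, and any jump of $T_A$ is
upward. We also see that $\mu_A$ is a weighted average of $q/r^{d-2}$ over
$\gamma_A$, so that $0<\mu_A/\mu_H<1$ when $q\neq0$.

Now let $A$ be the dilation by $l$ of a fixed region $A_1$. The rescaling
$\vec x\to l\vec x$, $r\to r/l$ gives
\begin{eqnarray}\label{scale}
S_A(m,q)=l^\theta S_{A_1}(l^km,\,l^nq).
\end{eqnarray}
A concave function is differentiable almost everywhere. At every such point,
eqs.(\ref{finite}) and (\ref{scale}) yield the first law
\begin{eqnarray}\label{first}
dE&=&T_A\,dS_A+\mu_A\,dQ-P_A\,dV,\nonumber\\
nP_AV&=&(z-\theta)E+\theta\,T_AS_A,
\end{eqnarray}
where $V$ varies by dilation. In a conformal theory $P_A=\epsilon/n$, which is the
thermal pressure, for every region. Differentiating eq.(\ref{scale}) at fixed $m$
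and $q$ gives the entanglement Smarr relation
\begin{eqnarray}\label{smarr}
E=\frac{\nu}{k}\left(T_AS_A+\mu_AQ\right)
+\frac{T_AV}{k}\,l\frac{\partial}{\partial l}\left(\frac{S_A}{V}\right).
\end{eqnarray}
The first term has the form of the Smarr relation of the black brane. The second
measures the failure of $S_A$ to be extensive.

In the IR limit ($l\to\infty$), $S_A/V$ tends to $s$. This is well known
\cite{kp,lm,aj}, and we include a short argument that covers all our backgrounds.
Choose $r_0$ so large that the wedge of a unit ball contains the point at height
$r_0$ over its centre, both for the brane and for the vacuum. Place such balls
inside and outside $A$. By nesting and disjointness, the section $\Omega$ of the
wedge of $A$ at $r_0$ differs from $A$ by a volume $O(l^{n-1})$. The part of
either minimal surface above $r_0$ can therefore be closed off by a horizontal
piece and a vertical wall over $\partial A$, of total area $O(l^{n-1})$, and a
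horizontal copy of $A$ at any fixed lower height.

First close off the brane surface in the vacuum, at a small height $\delta$. Its
upper part loses area because $f<1$. Its discarded lower part covers $\Omega$, and
so had area at least $r_h^\nu|\Omega|$. Next close off the vacuum surface in the
brane, at height $r_h+\delta$. By eq.(\ref{tail}), its upper part gains an area
$O(\hat Vr_0^{-z})$. The two competitors give, up to terms $O(1/l)$,
\begin{eqnarray}
r_h^\nu-\delta^\nu\leq\frac{4G_NS_A}{V}\leq(r_h+\delta)^\nu+O(r_0^{-z}).
\end{eqnarray}
Letting $l\to\infty$, and then $\delta\to0$ and $r_0\to\infty$, proves
$S_A/V\to s(\epsilon,\rho)$.

Concavity allows us to differentiate this limit. If concave functions converge
pointwise on an open convex set to a differentiable function, then the slopes of
their supporting planes converge to its gradient (Theorem 24.5 of \cite{rock}).
Hence, for every shape and every charge,
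\begin{eqnarray}\label{IR}
T_A\to T_H,\qquad \mu_A\to\mu_H\qquad(l\to\infty).
\end{eqnarray}
Since $\epsilon=(\nu/k)(T_Hs+\mu_H\rho)$, the last term of eq.(\ref{smarr}) is
then $o(V)$. The IR condition that was imposed on $T_g$ in \cite{sgs2} is thus a
theorem for $T_A$.

For the UV limit ($l\to0$), take $q=0$ first. Using each minimal surface as a
competitor in the other geometry shows that $0\leq S_A\leq O(m)$ for small $m$. By
strict concavity, $E/S_A$ increases strictly with $E$. Its limit at $E=0$ is the
entanglement temperature $T_{ent}\propto l^{-z}$ of \cite{jb}. Together with
eq.(\ref{finite}), this gives
\begin{eqnarray}\label{bounds}
\frac{E}{T_A}<S_A<\frac{E}{T_{ent}}\qquad(q=0).
\end{eqnarray}
Adding charge at fixed $m$ increases $f$ and lowers $S_A$, so the upper bound also
holds for $q\neq0$. For these states it extends the relative entropy bound of
\cite{bchm} from balls to all regions, and to theories without conformal symmetry.
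For small $l$, nesting $A$ in a thin strip shows that $\gamma_A$ lies at
$r\gtrsim1/l$. There the charge term in $f$ is smaller than the mass term by a
factor $O(l^{d-2})$. So $S_A$ lies between its neutral values at the masses $m$
and $m[1-O(l^{d-2})]$, and eq.(\ref{scale}) gives $T_{ent}S_A/V\to\epsilon$. The
same convergence theorem now yields
\begin{eqnarray}\label{UV}
T_A/T_{ent}\to1\qquad(l\to0).
\end{eqnarray}
As a check, for a ball of radius $l$ in pure AdS, eq.(\ref{TA}) gives the known
value $(d+1)/2\pi l$.

We can now identify the generalized entanglement temperature. For the neutral
branes, the constant found in \cite{sgs2} is $\lambda=\nu/k$. Integrating
eq.(\ref{smarr}) over $l$ in a fixed state gives
\begin{eqnarray}\label{Tg}
E=\frac{\nu}{k}\,T_gS_A,\qquad
\frac{1}{T_g(l)}=\frac{\nu}{l^\nu}\int_0^l\frac{l'^{\,\nu-1}\,dl'}{T_A(l')}.
\end{eqnarray}
The relation of \cite{sgs1,sgs2} is therefore an integrated first law, valid for
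every shape. The inverse of $T_g$ is an average of $1/T_A$ over all smaller
scales, and $\lambda=\nu/k$ is the value that normalizes the weight.
Eq.(\ref{bounds}) becomes $T_{ent}<(\nu/k)T_g<T_A$. By eq.(\ref{scale}) and
concavity, $l^zT_A$ and $l^zT_g$ both increase strictly from the UV to the IR.
Note that $T_g/T_{ent}\to k/\nu$ in the UV. No choice of $\lambda$ can make $T_g$
reproduce both $T_{ent}$ and $T_H$, whereas $T_A$ reproduces both.

To sum up, the renormalized HEE of an arbitrary region is strictly concave in
energy and charge. This holds for Einstein-dilaton branes of positive specific
heat, for hyperscaling violating branes in their physical range, and for all
nonextremal AdS-Reissner-Nordstr\"om branes, with $d\geq3$. The proof rests on the
pointwise identity (\ref{key}) and never needs the shape of the minimal surface.
It gives each subsystem a positive heat capacity, the first law (\ref{first}), the
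Smarr relation (\ref{smarr}) and the bounds (\ref{bounds}), with one temperature
that runs from $T_{ent}$ to $T_H$. These results concern the classical RT formula
and variations among homogeneous equilibrium states. We have not derived them from
the Iyer-Wald formalism, as has been done for balls near the vacuum
\cite{faulkner,cnp}. It would be interesting to know whether eq.(\ref{TA}) has a
Noether charge interpretation, and whether concavity survives higher derivative
and quantum corrections.

\begin{thebibliography}{99}
\bibitem{rt} S.~Ryu and T.~Takayanagi, Phys. Rev. Lett. {\bf 96}, 181602 (2006),
arXiv:hep-th/0603001.
\bibitem{jb} J.~Bhattacharya, M.~Nozaki, T.~Takayanagi and T.~Ugajin,
Phys. Rev. Lett. {\bf 110}, 091602 (2013), arXiv:1212.1164.
\bibitem{aan} M.~Alishahiha, D.~Allahbakhshi and A.~Naseh,
\emph{Entanglement thermodynamics}, arXiv:1305.2728.
\bibitem{bchm} D.~D.~Blanco, H.~Casini, L.-Y.~Hung and R.~C.~Myers,
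\emph{Relative entropy and holography}, arXiv:1305.3182.
\bibitem{kp} K.-S.~Kim and C.~Park,
\emph{RG flow of entanglement entropy to thermal entropy}, arXiv:1610.07266.
\bibitem{sgs1} A.~Saha, S.~Gangopadhyay and J.~P.~Saha,
\emph{Holographic entanglement entropy and generalized entanglement temperature},
arXiv:1906.03159.
\bibitem{sgs2} A.~Saha, S.~Gangopadhyay and J.~P.~Saha,
\emph{Generalized entanglement temperature and entanglement Smarr relation},
arXiv:2004.00867.
\bibitem{hsz} S.~He, J.-R.~Sun and H.-Q.~Zhang,
\emph{On holographic entanglement entropy with second order excitations},
arXiv:1411.6213.
\bibitem{gm} A.~Ghosh and R.~Mishra, \emph{An inhomogeneous Jacobi equation for
minimal surfaces and perturbative change of holographic entanglement entropy},
arXiv:1710.02088.
\bibitem{lm} H.~Liu and M.~Mezei,
\emph{Probing renormalization group flows using entanglement entropy},
arXiv:1309.6935.
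\bibitem{aj} M.~Afrasiar and M.~J\"arvinen,
\emph{Holographic entanglement entropy at large dimensions and temperatures},
arXiv:2612.46603.
\bibitem{jrr} N.~Jokela, A.~Rajala and T.~Rindlisbacher,
\emph{Thermal and chemical response from entanglement entropy}, arXiv:2603.07635.
\bibitem{hubeny} V.~E.~Hubeny, JHEP {\bf 07}, 093 (2012), arXiv:1203.1044.
\bibitem{headrick} M.~Headrick, JHEP {\bf 03}, 085 (2014), arXiv:1312.6717.
\bibitem{bp} C.~Bavard and P.~Pansu, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 19}, 479
(1986).
\bibitem{hss} L.~Huijse, S.~Sachdev and B.~Swingle, Phys. Rev. B {\bf 85}, 035121
(2012), arXiv:1112.0573.
\bibitem{dong} X.~Dong, S.~Harrison, S.~Kachru, G.~Torroba and H.~Wang,
JHEP {\bf 06}, 041 (2012), arXiv:1201.1905.
\bibitem{rock} R.~T.~Rockafellar, \emph{Convex Analysis} (Princeton University
Press, 1970).
\bibitem{faulkner} T.~Faulkner, M.~Guica, T.~Hartman, R.~C.~Myers and
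M.~Van~Raamsdonk, JHEP {\bf 03}, 051 (2014), arXiv:1312.7856.
\bibitem{cnp} E.~Caceres, P.~H.~Nguyen and J.~F.~Pedraza, Phys. Rev. D {\bf 95},
106015 (2017), arXiv:1605.00595.
\end{thebibliography}

\end{document}
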